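\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,eucal,cite}
\usepackage[top=3cm,right=3cm,left=2.5cm,bottom=3cm]{geometry}

\title{The Master Ward Identity for scalar QED:\\ all interactions and all point transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Dl}{\Delta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\nS}{\mathbf{S}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
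\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\ovl}{\overline}
\newcommand{\ox}{\otimes}
\newcommand{\oxyox}{\otimes\cdots\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\word}[1]{\quad\mbox{#1}\quad}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
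\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We construct a time-ordered product for scalar QED which fulfils the standard renormalization conditions and, for every local interaction, the Master Ward Identity (MWI) for all transformations $\dl\vf=v^\mu(x)\del_\mu\vf+Q(x,\vf)$ of the basic fields with $Q$ polynomial in $\vf$ and $\del_\mu v^\mu=0$. The special case of a phase rotation proves the unitary MWI conjectured by Fredenhagen. The class of transformations is maximal: a time-ordered product satisfying the MWI for all $Q$ violates it for each local transformation outside this class. For a general multiplet of Klein--Gordon fields in four dimensions, such a time-ordered product exists if and only if at most two different masses occur. We also establish the naive Ward Identity of scalar QED for arguments of any degree in the derivative fields.
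\end{abstract}

\section{Introduction}

In scalar QED, the Master Ward Identity (MWI) for the phase rotations of the charged field $\phi$ is the following condition on the time-ordered product (``$T$-product''):
\begin{align}\label{eq:U1}
\del_y^\mu\,T_{n+1}\bigl(B_1(x_1)&\oxyox B_n(x_n)\ox j_\mu(y)\bigr)_0
=\sum_{l=1}^n\dl(y-x_l)\,T_n\bigl(\cdots\ox(\theta B_l)(x_l)\ox\cdots\bigr)_0\nonumber\\
&-\del_y^\mu\sum_{l=1}^n\dl(y-x_l)\,T_n\bigl(\cdots\ox(\theta_\mu B_l)(x_l)\ox\cdots\bigr)_0 .
\end{align}
Here $j^\mu=i(\phi\del^\mu\phi^*-\phi^*\del^\mu\phi)$, and the $B_l$ lie in the space $\sP^{(1)}$ of polynomials in $A$, $\phi$, $\phi^*$, $\del\phi$, $\del\phi^*$. The operator $\theta$ multiplies a monomial by its charge, $\theta_\mu:=\phi\,\del/\del(\del^\mu\phi)-\phi^*\,\del/\del(\del^\mu\phi^*)$, and the index $0$ means ``on-shell''.

D\"utsch, Peters and Rehren \cite[Sect.~5]{DPR} proved that \eqref{eq:U1} can be imposed when the $B_l$ are taken from a certain finite set, consisting of the interaction, the current and some of their submonomials. They also showed \cite[Thm.~4.1]{DPR} that \eqref{eq:U1} for \emph{all} arguments is equivalent to the ``unitary MWI''
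\be\label{eq:conj}
\nS\bigl((S_0+F)_\al-S_0\bigr)_0=\nS(F)_0\qquad\forall F\in\sF_\loc,\ \al\in\sD(\bM,\bR).
\ee
In this formula $\nS$ is the $S$-matrix, $S_0$ is the free action, and $(\cdot)_\al$ is the substitution $\phi\to e^{i\al(x)}\phi$. That \eqref{eq:conj} can be fulfilled is a conjecture of Fredenhagen, recorded in \cite[Sect.~4.2]{DPR}. The existence proof of \cite{DPR} does not reach it, because it inspects the possible anomalies one by one, and for general arguments there are infinitely many.

The phase rotation is only one instance of the MWI, which can be written down for any local transformation of the fields \cite{DB02,DF03}. Because of anomalies, these identities cannot all hold together. So one would like to know how many of them a single $T$-product can satisfy for all interactions. We obtain the following results.

In Sect.~\ref{sec:results} we state the main theorems. For scalar QED they say that there is a $T$-product satisfying the MWI for all interactions, all polynomial field redefinitions without derivatives, and all volume preserving diffeomorphisms, and that no further transformation can be added. In particular \eqref{eq:conj} holds.

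In Sect.~\ref{sec:vacuum} we rewrite the MWI as the invariance of the vacuum functional, regarded as a function of all coupling functions at once. In this form the anomaly obeys an ordinary cocycle relation, even for nonlinear transformations.

In Sect.~\ref{sec:cohom} we solve this relation. An obstruction could only come from diagrams in which every vertex is a current or a stress tensor, and these leave a short finite list of cases. The existence proof is completed in Sect.~\ref{sec:proof}.

In Sect.~\ref{sec:optimal} we prove that neither the class of transformations nor the hypothesis on the masses can be improved.

In Sect.~\ref{sec:naive} we extend the equivalence of \eqref{eq:U1} with the naive Ward Identity, proved in \cite[Thm.~6.3]{DPR} for arguments at most linear in the derivative fields, to all of $\sP^{(1)}$.

All statements are meant in the sense of formal power series, for Bose fields on four-dimensional Minkowski space. We make no claim about spinor fields or curved spacetimes.

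\medskip

Several cases of the MWI are known besides that of \cite{DPR}. Brennecke and D\"utsch \cite{BD08} treated the currents of the $O(N)$ model, Peters \cite{P20} the current of the complex scalar field, and D\"utsch \cite{D24} the gauge current of Yang--Mills theory, each for a particular interaction. The closest results for \emph{arbitrary} interactions rest on the principle of perturbative agreement. They are the conservation of the stress tensor of a scalar field, due to Hollands and Wald \cite{HW05} (see also \cite{Pr00}), and the current Ward identity for Dirac fields, due to Zahn \cite{Z15}. Both hold on curved backgrounds, and each concerns one family of linear transformations. Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR1,BDFR2} showed that the anomaly for diffeomorphisms and affine field redefinitions is a cocycle. Nonlinear changes of variables are the subject of the equivalence theorem, see e.g.\ \cite{L73,Ty00}, and of the quantum action principle in dimensional renormalization \cite{BM77}. The normal products of BPHZ and dimensional renormalization, however, depend on a subtraction degree or on a continuation in the dimension. A $T$-product may depend only on the four-dimensional functionals.

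Our method uses several known ideas. The locality of the anomaly, its removal loop by loop and the use of Whitehead's lemma are taken from \cite{BD08}, and the consistency condition is that of Wess and Zumino \cite{WZ71}. Sect.~\ref{sec:cohom} is a self-contained variant, for infinitely many external fields, of the cohomological analysis of gauge and gravitational anomalies \cite{BPT84,BDK90,BBH00}. The relation between Weyl anomalies and diffeomorphism anomalies comes from the same literature.

\subsection{Notation and conventions}

We use the functional formalism of \cite{D19}, with $\hbar=1$. The basic field $\vf=(\vf^1,\dots,\vf^N)$ takes values in $V=\bR^N$. This space carries a form $\ip\cdot\cdot$ with matrix $\eta=\mathrm{diag}(\eta_i)$, $\eta_i=\pm1$, and a mass matrix $M=\mathrm{diag}(m_i^2)$, $m_i\geq0$. The free action and the contractions of the star product are
$$
S_0=\tfrac12\int\bigl(\ip{\del_\mu\vf}{\del^\mu\vf}-\ip{\vf}{M\vf}\bigr),\qquad
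\om_0\bigl(\vf^i(x)\star\vf^j(y)\bigr)=\eta^{ij}\Dl^+_{m_i}(x-y).
$$
Scalar QED in Feynman gauge is the case $N=6$, $\vf=(\sqrt2\,\mathrm{Re}\,\phi,\sqrt2\,\mathrm{Im}\,\phi,A^\mu)$ and $\eta=1_2\oplus(-g)$, where $g$ is the Minkowski metric. Its masses are $m$ and $0$.

Let $\sP$ be the space of polynomials in $\vf$ and its derivatives of \emph{all} orders. The degree of a monomial is its number of factors $\del^a\vf^i$. Its dimension is the degree plus the number of derivatives. The space $\sF$ consists of the polynomial functionals of \cite{D19}, and $\sF_\loc$ is spanned by the functionals $B(\ga)=\int\ga B$ with $B\in\sP$, $\ga\in\sD(\bM)$. We take local functionals to be real; all identities extend to complex ones by multilinearity. We write
$$
F^\psi:=F[\,\cdot+\psi],\qquad\om_0(F):=F[0],\qquad\vf(J):=\int\ip\vf J,
$$
and $F_0$ for the restriction of $F$ to solutions of the free field equation. A \emph{$T$-product} is required to satisfy all axioms of Appendix~\ref{app:axioms}. These are the axioms of \cite{DPR}, including Action Ward Identity and Field Equation.

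We allow the components of $\vf$ to be divided into \emph{multiplets}, $V=\bigoplus_rV_r$, and shall only transform each multiplet into itself. The strongest statement is obtained for a single multiplet, and this is our choice for scalar QED. Let
$$
H:=\prod_rO(V_r,\eta),\qquad K:=\{k\in H\mid kM=Mk\},\qquad\gH:=L^\uparrow\times H,\qquad\gK:=L^\uparrow\times K .
$$
Here $L^\uparrow$ is the orthochronous Lorentz group, including parity, acting on all $\vf^i$ as on scalar fields. For scalar QED, $\gK$ contains charge conjugation and the usual Lorentz transformations, under which $A^\mu$ is a vector. The group $K$ contains all sign changes of the $\vf^i$. Hence it meets every component of $H$, and the Lie algebra $\fh$ of $H$ has no nonzero $K$-invariant linear form. We shall use that tensor representations of $\gH$ and $\gK$ are completely reducible, and that the invariant tensors of a full orthogonal group, and of $L^\uparrow$, are generated by the metric \cite{W39}.

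\section{The Master Ward Identity for point transformations}\label{sec:results}

Let $\fX$ be the space of \emph{local transformations}, that is, of finite sums $X^i(x)=\sum_\al q_\al(x)B^i_\al(x)$ with real $q_\al\in\sD(\bM)$ and $B^i_\al\in\sP$. It is a Lie algebra:
$$
\dl_X:=\int dx\,X^i(x)\,\frac{\dl}{\dl\vf^i(x)},\qquad[X,Y]:=\dl_YX-\dl_XY .
$$
We say that $T$ \emph{satisfies the MWI for $X$} if
\be\label{eq:MWI}
T\bigl(e_\ox^{iF}\ox\dl_X(S_0+F)\bigr)=\int dx\;T\bigl(e_\ox^{iF}\ox X^i(x)\bigr)\cdot\frac{\dl S_0}{\dl\vf^i(x)}\qquad\text{for all }F\in\sF_\loc .
\ee
This is the off-shell form. By Lemma~\ref{lm:W} it is equivalent to the vanishing of the left-hand side on-shell.

The \emph{point transformations} form the subalgebra $\fg\subset\fX$ of all
\be\label{eq:g}
X(x)=v^\mu(x)\,\del_\mu\vf(x)+Q\bigl(x,\vf(x)\bigr).
\ee
Here $v$ is a compactly supported vector field. Each $Q^i$ is a polynomial, with coefficients in $\sD(\bM)$, in the fields of the multiplet containing $\vf^i$.

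\begin{thm}\label{th:exist}
Assume that no multiplet contains more than two different masses. Then there is a $\gK$-covariant $T$-product which satisfies the MWI for every $X\in\fg$ with $\del_\mu v^\mu=0$. For general $X\in\fg$, the difference of the two sides of \eqref{eq:MWI} depends on $X$ only through the function $\del_\mu v^\mu$.

For arbitrary masses the same is true if the Initial Condition $T_1(B)=B$ is relaxed to $T_1(B)=B+(\text{terms of lower degree})$.
\end{thm}

\begin{thm}\label{th:optimal}
Let $T$ be any $T$-product satisfying the MWI for all $X\in\fg$ with $v=0$.
\begin{enumerate}
\item[\textup{(a)}] No multiplet contains three different masses.
\item[\textup{(b)}] Suppose that there is a single multiplet. If $T$ satisfies the MWI for some $X\in\fX$, then $X$ has the form \eqref{eq:g} with $\del_\mu v^\mu=0$.
\end{enumerate}
\end{thm}

\begin{corl}\label{co:QED}
In scalar QED there is a $T$-product which satisfies the MWI for $X\in\fX$ if and only if $X=v^\mu\del_\mu\vf+Q(x,\vf)$ with $\del_\mu v^\mu=0$. For these $X$,
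\be\label{eq:unitary}
\nS\bigl(e^{\dl_X}(S_0+F)-S_0\bigr)_0=\nS(F)_0\qquad\forall F\in\sF_\loc
\ee
as a formal power series in $X$ and $F$. In particular, \eqref{eq:U1} holds for all $B_l\in\sP^{(1)}$, and \eqref{eq:conj} holds for all $F\in\sF_\loc$.
\end{corl}

\begin{proof}
The first claim combines the two theorems. The series $F_t:=e^{t\dl_X}(S_0+F)-S_0$ obeys $\dot F_t=\dl_X(S_0+F_t)$. So \eqref{eq:MWI} gives $\frac d{dt}\nS(F_t)_0=0$, as in \cite[Thm.~4.1]{DPR}. For $\dl_X\phi=i\al\phi$ and $\dl_XA=0$, formula \eqref{eq:unitary} is \eqref{eq:conj}, and the on-shell restriction of \eqref{eq:MWI} generates \eqref{eq:U1}.
\end{proof}

\begin{remk}
For any masses one may take the eigenspaces of $M$ as multiplets. Thus the Ward identities of the whole internal symmetry group of $S_0$ can always be fulfilled, for all interactions and with $T_1=\id$. For a single multiplet with at most two masses, Theorem~\ref{th:exist} shows that on Minkowski space the Lie algebra cocycle of \cite{BDFR1,BDFR2} can be made to vanish on all affine field redefinitions and all divergence free vector fields.
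\end{remk}

\section{Reformulation of the MWI in terms of the vacuum functional}\label{sec:vacuum}

\subsection{$S$-matrices depending on a volume element}

To avoid the constraint $\del_\mu v^\mu=0$ we introduce an auxiliary volume element $e^{\sg(x)}dx$. A \emph{source} is a pair $G=(F,\sg)$ with $F\in\sF_\loc$ and $\sg\in\sD(\bM,\bR)$. We identify $F$ with $(F,0)$, and put $G^\psi:=(F^\psi,\sg)$ and $\supp G:=\supp F\cup\supp\sg$. For $X\in\fg$ and a formal power series $\Phi$ in $G$, with derivative $D\Phi$, let
\be\label{eq:rho}
\dl_XG:=\bigl(\dl_X(S_0+F),\,-v^\mu\del_\mu\sg-\del_\mu v^\mu\bigr),\qquad
(\rho_X\Phi)(G):=D\Phi(G)\,\dl_XG .
\ee
Both $S_0+F$ and the density $e^\sg$ transform linearly, so that $[\rho_X,\rho_Y]=\rho_{[X,Y]}$.

We call $G$ \emph{proper} if $F$ has no terms of degree $0$ or $1$. The subalgebra $\fg_0\subset\fg$ defined by $Q(x,0)=0$ acts on proper sources. It contains the algebra of local rotations
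$$
\fc:=\{\,c(x)\vf(x)\mid c\in\sD(\bM,\fh)\,\}.
$$
Choose polynomials $B_\al$, homogeneous in degree and dimension, which form a basis modulo divergences of the polynomials of degree $\geq2$. A proper $F$ has a unique expansion $F=\sum_\al B_\al(\ga_\al)$ \cite[Prop.~3.1]{DF04}. We assign a dimension and a \emph{weight} to the functions occurring in $G$ and in $X\in\fg_0$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
&dimension&weight\\\hline
$\ga_\al$&$4-\dim B_\al$&$\deg B_\al-2$\\
$\sg$&$0$&$0$\\
$v^\mu$&$-1$&$0$\\
coefficient of a term of degree $k$ in $Q$&$1-k$&$k-1$
\end{tabular}
\end{center}
Both gradings are additive, and a derivative has dimension $1$ and weight $0$. All weights are nonnegative. A connected vacuum diagram with $L$ loops has weight $2L-2$.

A \emph{local series} is an expression $z(G)=\int p$, where $p$ is a formal real linear combination of monomials in the $\ga_\al$, $\sg$ and their derivatives, \emph{each of dimension at most $4$}. The density $p$ is taken modulo divergences and constants. A \emph{cochain} $a(X;G)$ is defined in the same way, with a density that is also linear in the coefficient functions of $X\in\fg_0$ and their derivatives. The \emph{order} of a term is its degree in $G$. We set $(d\Phi)(X):=\rho_X\Phi$. The map $d$ preserves weights and sends local series to cochains. A cochain is a \emph{cocycle} if
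\be\label{eq:WZ}
\rho_Xa(Y)-\rho_Ya(X)=a([X,Y]).
\ee

We extend $z$ and $a$ to all $G$ and all $X\in\fg$ by ignoring the affine part of $F$ and the term $Q(x,0)$. Then
$$
\hat z(G)[\psi]:=z(G^\psi),\qquad\hat a(X;G)[\psi]:=a(X^\psi;G^\psi)
$$
are formal series with values in $\sF_\loc$. Replacing one factor $\vf$ by $\psi$ lowers the weight by one. Hence:
\be\label{eq:weight}
\parbox{0.82\textwidth}{If $z$ has weight $\ell$, the part of $\hat z$ of degree $k$ in the field has weight $\ell+k$, and the part of degree $0$ is $z$. The same holds for cochains.}
\ee

\begin{defn}\label{df:adm}
An \emph{admissible $S$-matrix} is a formal power series $\nS(G)$, with $\sF$-valued distributions as coefficients, of the form
$$
\nS(G)=1+i\bigl(F+\hat\la(G)\bigr)+O(G^2),
$$
where $\la$ is a local series of order one. It is required to be covariant under translations and $\gK$. It must also satisfy the axioms (iv)--(vi), (viii) and FE of Appendix~\ref{app:axioms}, with $G$ in place of $F$. In (viii), an insertion of $\sg$ counts as a field of dimension~$4$. Its \emph{vacuum functional} is $\Ga(G):=-i\log\om_0\bigl(\nS(G)\bigr)$, defined for proper $G$.
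\end{defn}

The map $T_1(F):=F+\hat\la(F)$ is invertible, because $\hat\la$ lowers the degree. The term of order one in $\Ga$ is $\la$. The $S$-matrix of a $\gK$-covariant $T$-product, taken to be independent of $\sg$, is admissible. We denote the part of weight $\ell$ of any series by an upper index~$\ell$.

\begin{lema}\label{lm:Z}
Let $\nS$ be admissible and let $z$ be a $\gK$-invariant local series of weight $\ell$. Then $\nS_z(G):=\nS\bigl(G+\hat z(G)\bigr)$ is admissible. Its vacuum functional equals $\Ga+z$ in all weights~$\leq\ell$.
\end{lema}

\begin{proof}
The first claim is the easy half of the Main Theorem of Renormalization \cite{DF04}. The map $\hat z$ does not enlarge supports and is additive on sources with disjoint supports, which gives Causality. It is real and covariant, commutes with the shifts $G\mapsto G^\psi$, and ignores affine functionals. This gives the $*$-Structure, covariance, Field Independence and FE. The coefficient $\hat z_n\bigl(B_1(x_1),\dots,B_n(x_n)\bigr)$ is a finite sum of terms $\del^a\dl(x_1-x_n,\dots)\,B(x_n)$ with
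$$
|a|+4(n-1)+\dim B\leq\sum_j\dim B_j .
$$
Hence the bound (viii) is preserved. Finally, by \eqref{eq:weight} we have $\om_0(\nS_z)=e^{iz}\om_0(\nS)$ in weights $\leq\ell$.
\end{proof}

\subsection{The anomalous term}

For an admissible $\nS$ and $X\in\fg$ we define the defect
\be\label{eq:W}
W(X;G):=\rho_X\nS(G)-\int dx\;\bigl(D\nS(G)\,X^i(x)\bigr)\cdot\frac{\dl S_0}{\dl\vf^i(x)} .
\ee
If $\nS$ does not depend on $\sg$, then $W$ is $i$ times the difference of the two sides of \eqref{eq:MWI}. In that case $W$ is defined for all $X\in\fX$, and the next lemma holds for all these $X$.

\begin{lema}\label{lm:W}
\begin{enumerate}
\item[\textup{(a)}] If $\supp X\cup\supp G_1$ does not meet the causal past of $\supp G_2$, then $W(X;G_1+G_2)=W(X;G_1)\star\nS(G_2)$. If it does not meet the causal future, the same holds with the factors exchanged.
\item[\textup{(b)}] $W(X;G)^\psi=W(X^\psi;G^\psi)$.
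\item[\textup{(c)}] $W\bigl(X;G+\vf(J)+t\bigr)=e^{it}\,\nS(\vf(J))\cdot W(X;G)^{i\Dl^FJ}$ for $t\in\bR$. Moreover $W(X;\cdot)=0$ if $X$ does not depend on $\vf$.
\item[\textup{(d)}] $W(X;\cdot)=0$ if and only if $\rho_X\,\om_0(\nS)$ vanishes on all sources.
\end{enumerate}
\end{lema}

\begin{proof}
For (a), differentiate the causal factorization of $\nS$ and use that $\dl S_0/\dl\vf$ has no contractions in the star product. For (b), use Field Independence and
$$
(\dl_XS_0)^\psi=\dl_{X^\psi}S_0+\int(X^\psi)^i\,\frac{\dl S_0}{\dl\vf^i}[\psi].
$$
The last term cancels against the shift of $\dl S_0/\dl\vf$ in \eqref{eq:W}.

For (c), apply FE to both terms of \eqref{eq:W}. The new term $\dl_X\vf(J)=\int\ip XJ$ is the one produced by shifting $\dl S_0/\dl\vf$, because $(\Box+M)\,i\Dl^FJ=J$. If $X$ does not depend on $\vf$, then Field Independence gives $D\nS\,\dl_XF=\dl_X\nS$, and FE gives $D\nS\,\dl_XS_0=i\,\dl_XS_0\cdot\nS-\dl_X\nS$. Thus $W(X;\cdot)=0$.

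For (d), note that $\om_0(W)=\rho_X\,\om_0(\nS)$. If this vanishes, then (c) with $J=(\Box+M)\psi$ shows that $W(X;G)[\psi]=0$ for every compactly supported $\psi$. This suffices, since the coefficients of $W$ have compact support.
\end{proof}

The first half of the next proposition is the anomalous MWI of \cite[Thm.~7]{BD08}. We repeat the argument because of the additional variable $\sg$.

\begin{prop}\label{pr:anomaly}
There is a $\gK$-invariant cochain $a$ such that
\be\label{eq:AMWI}
W(X;G)=D\nS(G)\,\hat a(X;G)\qquad\forall X\in\fg .
\ee
Let $\fa$ be $\fg_0$ or $\fc$. If $d\Ga$ vanishes on $\fa$ in all weights $<\ell$, then so does $a$, and $d\Ga^\ell=a^\ell$ is a cocycle on $\fa$. In particular, $d\Ga=0$ on $\fa$ implies $W(X;\cdot)=0$ for all $X\in\fa$.
\end{prop}

\begin{proof}
We construct $a$ order by order, at first with complex coefficients. Suppose that $a_{<n}$ has been found such that $R:=W-D\nS\,\hat a_{<n}$ vanishes in orders $<n$. Both terms of $R$ have the properties (a)--(c) of Lemma~\ref{lm:W} and are covariant. Both obey the bound (viii), if a coefficient function of $X$ of dimension $k$ is counted as a field of dimension $4-k$. For the second term these facts follow as in Lemma~\ref{lm:Z}.

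The lowest term $R_n$ is a distribution in $n+1$ points. If the points do not all coincide, they split into two nonempty sets, one of which does not meet the causal past of the other. By (a) and the assumption on lower orders, $R_n$ vanishes near such a configuration. By (c), $R_n$ ignores the affine part of $F$ and the term $Q(x,0)$. So $\om_0(R_n)$ is a cochain; its dimension is at most $4$ by (viii). By (b), $R_n=\wh{\om_0(R_n)}$. The map $T_1^{-1}$ commutes with shifts and does not raise dimensions. Hence $-iT_1^{-1}R_n=\hat a_n$ for a cochain $a_n$, which completes the inductive step.

By unitarity, $\nS^{\star-1}\star D\nS\,G'$ is anti-Hermitian for real $G'$. Therefore $\nS^{\star-1}\star W$ is anti-Hermitian, and $D\nS\,(\mathrm{Im}\,\hat a)=0$. As $T_1$ is invertible, $a$ is real.

Suppose now that $a$ vanishes on $\fa$ in weights $<\ell$. For $X\in\fa$, the shifted transformation $X^\psi$ lies in $\fa$ up to a $\vf$-independent term. We apply $\om_0$ to \eqref{eq:AMWI} and use \eqref{eq:weight}. This gives
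$$
ie^{i\Ga}\,\rho_X\Ga=ie^{i\Ga}\,a(X)\qquad\text{in weights}\leq\ell .
$$
Induction on $\ell$ proves the assertions about $d\Ga$ and $a$. The relation \eqref{eq:WZ} for $d\Ga^\ell$ follows from $[\rho_X,\rho_Y]=\rho_{[X,Y]}$.
\end{proof}

\subsection{Poincar\'e transformations and rotations}

The next proof is the usual argument with the Noether charge, cf.\ \cite[Sect.~5, Step~2]{DPR}.

\begin{lema}\label{lm:Noether}
Let $v$ be a Killing field of $\bM$, let $G$ be supported in a double cone $\sO$, and let $f\in\sD(\bM)$ equal $1$ near $\ovl\sO$. Then $\rho_X\,\om_0(\nS)(G)=0$ for $X=fv^\mu\del_\mu\vf$.
\end{lema}

\begin{proof}
The variation $\dl_XG$ is the sum of an infinitesimal Poincar\'e transformation of $G$ and of $G':=(\dl_XS_0,-v^\mu\del_\mu f)$. By covariance it suffices to show
\be\label{eq:Noether}
\om_0\bigl(D\nS(G)\,G'\bigr)=0 .
\ee
We have $\dl_XS_0=\int\del_\mu f\,j_v^\mu$ with a quadratic Noether current $j_v$. Split $\del f$ into a part whose support avoids the causal past of $\ovl\sO$ and a part whose support avoids its causal future. Let $\dl_XS_0=F_++F_-$ be the corresponding splitting. By Causality,
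$$
-iD\nS(G)\,G'=[F_+,\nS(G)]_\star+\nS(G)\star\dl_XS_0+\la(G')\,\nS(G).
$$
The number $\la(G')$ is a Poincar\'e invariant linear form in the vector field $fv$, hence zero. The second term vanishes on-shell. Since $F_+$ is quadratic and $\supp\nS(G)\subset\sO$, the vacuum expectation value of the first term is an integral of the smooth kernel
$$
\om_0\bigl([F_+,\vf^i(x)\star\vf^j(y)]_\star\bigr),\qquad x,y\in\sO .
$$
In $[F_+,\vf(x)]_\star$ we may replace the commutator function by the retarded propagator, and then $F_+$ by $\dl_XS_0$. On-shell this gives $\pm i\,v^\mu\del_\mu\vf(x)$. So the kernel vanishes by the invariance of the two-point function.
\end{proof}

\begin{lema}\label{lm:equiv}
In the situation of Lemma~\ref{lm:Z}, suppose that the defect of $\nS$ and the cochain $dz$ both vanish on $\fc$. Then the defect of $\nS_z$ vanishes on $\fc$.
\end{lema}

\begin{proof}
For $X=c\vf$ we have $(\dl_XG)^\psi=\dl_X(G^\psi)+\frac d{dt}G^{\psi+tc\psi}\big|_{t=0}$ up to affine functionals. Hence
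$$
\rho_X\hat z(G)=\wh{\rho_Xz}(G)+\frac d{dt}\Big|_{t=0}\hat z(G)[\vf+tc\vf].
$$
The first term is zero. So the map $G\mapsto G+\hat z(G)$ commutes with the action \eqref{eq:rho} of $X$. Now apply Lemma~\ref{lm:W}(d).
\end{proof}

\section{Solution of the consistency condition}\label{sec:cohom}

\subsection{Adapted coupling functions}

Let $\fu$ be the space of polynomial maps $Q\colon V\to V$ which respect the multiplets as in \eqref{eq:g}, vanish at $0$, and have an $\eta$-symmetric linear part. Each $X\in\fg_0$ decomposes uniquely as
$$
X=v^\mu\del_\mu\vf+c\vf+\xi,\qquad c\in\sD(\bM,\fh),\quad\xi\in\sD(\bM)\ox\fu .
$$
Put $\Theta^{\mu\nu}:=\ip{\del^\mu\vf}{\del^\nu\vf}-\frac12g^{\mu\nu}\ip{\del_\rho\vf}{\del^\rho\vf}$, and consider the three families
\be\label{eq:families}
\text{traceless part of }\Theta^{\mu\nu},\qquad\ip{Y\vf}{\del^\mu\vf}\quad(Y\in\fh),\qquad\ip{Q(\vf)}{\Box\vf}\quad(Q\in\fu).
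\ee
No nontrivial linear combination of them is a divergence. Indeed, the families have different Lorentz types, so they can be treated separately. For the first two the Euler--Lagrange derivative is visibly nonzero. For the third, its terms with second derivatives are $(\del Q_j/\del\vf^i+\del Q_i/\del\vf^j)\,\Box\vf^j$. These vanish only if $Q$ is a Killing field of $\eta$, and $\fu$ contains no nonzero Killing field.

Choose an $\gH$-invariant complement $C$ of the span of \eqref{eq:families} and the divergences, in the polynomials of degree $\geq2$, graded by degree and dimension. It contains all polynomials of degree $\geq2$ without derivatives. A proper source can then be written uniquely as
\be\label{eq:coord}
F-\tfrac12\int\ip\vf{M\vf}=\int\Bigl(h_{\mu\nu}\Theta^{\mu\nu}+\ip{b_\mu\vf}{\del^\mu\vf}-\ip u{\Box\vf}+\chi\Bigr),\qquad\sg=-h^\mu{}_\mu .
\ee
Here $h_{\mu\nu}(x)$ is symmetric, $b_\mu(x)\in\fh$, $u(x)\in\fu$ and $\chi(x)\in C$. We split off the mass term,
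$$
\chi=-\tfrac12\ip\vf{\mm\vf}+\chi' .
$$
The source $G=0$ corresponds to $\mm=M$ with all other functions zero. The passage from $(\ga_\al,\sg)$ to $(h,b,u,\mm-M,\chi')$ is an invertible linear differential substitution preserving dimension and weight.

The function $\mm$ has dimension $2$. So in a local series or cochain, the coefficient of a given monomial in the other functions is a \emph{polynomial} in $\mm$ and its derivatives. We may therefore re-expand these series, and the identity \eqref{eq:WZ}, around $\mm=0$. In this section ``order'' means the degree in
$$
y:=(h,b,u,\chi).
$$
In these variables the masses have disappeared from the action of $\fg_0$. Varying the massless free action, we find
\be\label{eq:tau}
\dl_Xy=\tau X+L_Xy,\qquad\tau X:=\bigl(\del_{(\mu}v_{\nu)},\ \del_\mu c,\ \xi,\ 0\bigr),
\ee
where $L_X$ is linear. This action is $\gH$-covariant and preserves dimension and weight.

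We call $X$ \emph{rigid} on a connected open set if $\tau X=0$ there. This means that $v$ is a Killing field, $c$ is constant and $\xi=0$. We call a cochain \emph{reduced} if it can be written as
\be\label{eq:reduced}
a(X)=\int\bigl(\del_\mu v_\nu\,S^{\mu\nu}+\del_\mu c\cdot I^\mu+\xi\cdot I\bigr),\qquad S^{\mu\nu}=S^{\nu\mu},
\ee
with local densities $S$, $I^\mu$, $I$. This property is not affected by the re-expansion.

A $\gK$-invariant cochain is reduced if and only if its terms of positive order, in either expansion, vanish whenever $X$ is rigid near a closed double cone containing the supports of the other arguments. To see the ``if'' part, note first that invariance forbids terms of order zero in $v$ and $c$. In positive order, remove all derivatives from $X$, and use the total momentum $q$ of the other arguments as one of the momentum variables. The condition says that the coefficient of $c$ vanishes at $q=0$, so it is a divergence. It also says that the coefficient $E_\mu$ of $v^\mu$ satisfies $E_\mu=0$ and $\del E_{[\mu}/\del q^{\nu]}=0$ at $q=0$. Such an $E_\mu$ has the form $q^\nu S_{\mu\nu}$ with symmetric $S$. For the part linear in $q$ this is clear. For the rest, let $e_\rho$ be the basis vectors. Modulo expressions $q^\nu S_{\mu\nu}$, the vector $q_\al q_\bt e_\rho$ is symmetric in $\al\bt$ and antisymmetric in $\bt\rho$, hence zero.

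In particular, $dz$ is reduced for every $\gH$-invariant local series $z$.

\subsection{Triviality of reduced cocycles}

\begin{prop}\label{pr:H1}
Let $a$ be a reduced $\gK$-invariant cocycle on $\fg_0$ of weight $\ell$. Then $a=dz$ for an $\gH$-invariant local series $z$ of weight $\ell$ which vanishes for $h=b=u=0$. The same holds for cocycles on $\fc$.
\end{prop}

\begin{proof}
We treat $\fg_0$. For $\fc$ one omits $v$ and $\xi$, and counts $h$ and $u$ among the $\chi$'s.

\textbf{Step 1}: \emph{Reduction to an abelian problem.} In \eqref{eq:WZ} take $Y=c\vf$ with $c$ constant near $\supp X$. Then $\rho_Xa(Y)=0$ by \eqref{eq:reduced}, and the remaining identity says that $a$ is $\fh$-invariant. Hence $a$ is $\gH$-invariant.

Let $a_n$ be the term of lowest order in $a$. By \eqref{eq:tau}, the part of order $n-1$ of \eqref{eq:WZ} reads
\be\label{eq:abelian}
Da_n(Y)\,\tau X=Da_n(X)\,\tau Y .
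\ee
We shall find an $\gH$-invariant $z_{n+1}$ of order $n+1$ and weight $\ell$, vanishing for $h=b=u=0$, such that
\be\label{eq:goal}
Dz_{n+1}\,\tau X=a_n(X).
\ee
Then $a-dz_{n+1}$ is a reduced $\gH$-invariant cocycle starting in order $n+1$. Iterating, we obtain $z=\sum z_{n+1}$. All operations below preserve dimension and weight.

\textbf{Step 2}: \emph{The parameters $\xi$.} For $v=c=0$, relation \eqref{eq:abelian} says that $a_n(\xi)$ is a closed one-form in the variable $u$. Its primitive
$$
z'(y):=\int_0^1dt\;a_n\bigl(\xi=u;\,h,b,tu,\chi\bigr)
$$
solves \eqref{eq:goal} for $X=\xi$. Subtracting $Dz'\,\tau X$, we may assume that $a_n(\xi)=0$. Then \eqref{eq:abelian} shows that $a_n$ does not depend on $u$ either.

\textbf{Step 3}: \emph{Multilinear form of the problem.} We polarize \eqref{eq:goal} and fix the types of the $n+1$ arguments of $z_{n+1}$. Let the arguments $1,\dots,k$ be of type $h$ or $b$, where $k\geq1$. Let each of the others be a fixed homogeneous component of $\chi$. For $i\leq k$, let $\iota_i$ be the operation of inserting $\del_{(\mu}v_{\nu)}$, respectively $\del_\mu c$, as $i$th argument. Let $a_{(i)}$ be the polarization of $a_n$ in which the parameter $v$, respectively $c$, takes the place of the $i$th argument. By \eqref{eq:reduced} and \eqref{eq:abelian},
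\be\label{eq:slots}
a_{(i)}\in\im\iota_i,\qquad\iota_ja_{(i)}=\iota_ia_{(j)}\quad(i\neq j).
\ee
It suffices to find an invariant multilinear local form $\tilde z$ with $\iota_i\tilde z=a_{(i)}$ for all $i\leq k$. Indeed, these equations survive the symmetrization of $\tilde z$ over arguments of equal type. Subtracting $\iota_j\tilde z$ from every $a_{(j)}$, for any $\tilde z$, preserves \eqref{eq:slots}.

By partial integration we remove all derivatives from the last argument, that is, number $n+1$. This identifies the space of multilinear local forms with a tensor product. Its $i$th factor, for $i\leq n$, is the space of linear differential expressions in the $i$th argument, and $\iota_i$ acts on this factor only. For $i\leq\min(k,n)$ choose an $\gH$-equivariant, dimension preserving linear map $\pi_i$, acting on the same factor, with $\iota_i\pi_i\iota_i=\iota_i$.

Suppose that $a_{(1)}=\dots=a_{(i-1)}=0$. Then $\tilde z:=\pi_ia_{(i)}$ satisfies
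$$
\iota_i\tilde z=a_{(i)},\qquad\iota_j\tilde z=\pi_i\iota_ja_{(i)}=\pi_i\iota_ia_{(j)}=0\quad(j<i).
$$
So we can successively remove $a_{(i)}$ for all $i\leq\min(k,n)$. If at least one argument is a $\chi$, we are done.

\textbf{Step 4}: \emph{Only currents and stress tensors.} Let $k=n+1$. We number the arguments such that the last one is of type $b$, unless all are of type $h$. After Step~3 only $a_{(k)}$ is left, and $\iota_ia_{(k)}=0$ for $i\leq n$. By symmetrizing the partial solution, we keep $a_{(k)}$ symmetric in those of the first $n$ arguments which have the same type.

By the Poincar\'e Lemma and Saint-Venant's compatibility theorem, the kernel of $\iota_i$ on the $i$th factor is spanned by the derivatives of the field strength $\bt_{\mu\nu}:=\del_\mu b_\nu-\del_\nu b_\mu$, respectively of the linearized Riemann tensor $R_{\mu\nu\rho\kappa}$ of $h$. So $a_{(k)}$ depends on its first $n$ arguments only through these tensors. Both have dimension~$2$, which forces $n\leq2$. By invariance under $L^\uparrow$, all Lorentz indices are contracted with the metric.

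\textbf{Case 1}: The parameter is $c$. If no $\bt$ occurs, then $a_{(k)}=0$, since $\fh$ has no invariant linear form. With one $\bt$, the only contractions of dimension $\leq4$ not involving $\bt^\mu{}_\mu$ are $\del^\mu\del^\nu\bt_{\mu\nu}$ and $\bt_{\mu\nu}R^{\mu\nu}$, and both vanish. With two $\bt$'s we have
$$
a_{(k)}=\int C_{IJK}\,c^I\bt^J_{\mu\nu}\bt'^{K\mu\nu}.
$$
Since $a_{(k)}\in\im\iota_k$, this vanishes for constant $c$. As $\bt_{\mu\nu}\bt'^{\mu\nu}$ is not a divergence, $C_{IJK}=0$. Thus $a_{(k)}=0$ in Case~1.

\textbf{Case 2}: All arguments are of type $h$, and $a_{(k)}=\int v^\mu E_\mu$ with $\dim E_\mu\leq5$. We claim that $E_\mu=\del^\nu S_{\mu\nu}$ for a symmetric tensor $S$ \emph{built from the curvature}. Then $\tilde z:=-\int h^{\mu\nu}S_{\mu\nu}$, with $h$ the last argument, removes $a_{(k)}$ and is annihilated by the other $\iota_i$.

For $n=0$ we have $E_\mu=0$. For $n=1$ the Bianchi identities leave only $\del_\mu R$ and $\del_\mu\Box R$, which are gradients. For $n=2$, $E_\mu$ is a sum of contractions of a curvature tensor with a once differentiated one. If the latter has an internal contraction, the Bianchi identities reduce it to a derivative of the Ricci tensor or of $R$. If it has none, they reduce the product to a multiple of $R^{\nu\rho\kappa\la}\del_\mu R_{\nu\rho\kappa\la}$. Up to gradients of scalars, this leaves
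$$
E^1_\mu=R_{\mu\nu}\del^\nu R,\qquad E^2_\mu=R^{\nu\rho}\del_\nu R_{\rho\mu},\qquad E^3_\mu=R_{\mu\rho\nu\kappa}\del^\nu R^{\rho\kappa}.
$$
Again up to gradients of scalars, the contracted Bianchi identities give
$$
\del^\nu(RR_{\mu\nu})=E^1_\mu,\qquad
\del^\nu(R_{\mu\rho}R^\rho{}_\nu)=E^2_\mu+\tfrac12E^1_\mu,\qquad
\del^\nu(R_{\mu\rho\nu\kappa}R^{\rho\kappa})=E^3_\mu-E^2_\mu,
$$
where $R_{\rho\kappa}=R^\nu{}_{\rho\nu\kappa}$. The three tensors in brackets are symmetric. This proves the claim and the proposition.
\end{proof}

\subsection{Invariant renormalizations of the Wick products}

When expanded around $\mm=M$, the series $z$ of Proposition~\ref{pr:H1} generally has a linear term, so it changes $T_1$. The next proposition allows us to undo this change. It is the only place in the existence proof where the masses matter.

\begin{prop}\label{pr:Wick}
Assume that no multiplet contains more than two different masses. Let $\la(F)$ be a $\gK$-invariant local series of weight $\ell$ which is linear in $F$ and satisfies $\la(\dl_\xi S_0)=0$ for all $\xi\in\sD(\bM)\ox\fu$. Then there is an $\gH$-invariant local series $w$ of weight $\ell$ with
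$$
dw=0\word{and}w(F,0)=\la(F)+O(F^2).
$$
\end{prop}

\begin{proof}
We have $\la(B(\ga))=\la(B)\int\ga$, where $B\mapsto\la(B)$ is a $\gK$-invariant linear form on the polynomials of degree $\ell+2$. The group $K$ is the product of the orthogonal groups of the mass eigenspaces in the various multiplets. So $\la=0$ unless $\ell+2=2l$ is even. In that case, on polynomials with a fixed number of derivatives, $\la$ is a finite sum of complete contractions. The Lorentz indices are contracted with $g$, and the internal indices with $l$ tensors $\Pi\eta^{-1}$, where each $\Pi$ projects onto one of these eigenspaces.

By our assumption, each such projector can be written as
$$
\Pi=\Pi_r(\al+\al'M)\Pi_r,\qquad\al,\al'\in\bR,
$$
with $\Pi_r$ the projector onto $V_r$. Replacing $M$ by $\mm$ in these formulas, we obtain a linear form $\la_\mm$ with $\la_M=\la$. It is an $\gH$-equivariant polynomial of degree $\leq l$ in $\mm$. The components of $\chi'$ of degree $2l$ have dimension $\leq4-2l$. Hence the invariant density
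$$
p:=\la_\mm(\chi')
$$
has dimension $\leq4$. For $\ell=0$ we must also take care of the mass terms. On these,
$$
\la\bigl(-\tfrac12\ip\vf{\mathsf n\vf}\bigr)=\sum_r\tr\bigl((\al_r+\al_r'M)\,\Pi_r\mathsf n\Pi_r\bigr)
$$
for some numbers $\al_r,\al'_r$, and we add $\sum_r\tr\bigl(\al_r\Pi_r\mm\Pi_r+\frac12\al'_r(\Pi_r\mm\Pi_r)^2\bigr)$ to $p$. In all cases, the derivative of $p$ at $\mm=M$, $\chi'=0$ is $\la|_C$.

The cocycle $d\int p$ is reduced. By Proposition~\ref{pr:H1} it equals $dz$, with $z$ vanishing for $h=b=u=0$. Put $w:=\int p-z$. Then $dw=0$, and the term $w_1$ of $w(F,0)$ linear in $F$ agrees with $\la$ on $C$. By Lorentz invariance, both $w_1$ and $\la$ vanish on the first two families in \eqref{eq:families}. Both also vanish on $\ip Q{(\Box+M)\vf}$ for $Q\in\fu$: the form $\la$ by assumption, and $w_1$ because $dw=0$ at $G=0$. Since $\ip Q{M\vf}\in C$, they agree on the third family as well.
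\end{proof}

\section{Proof of the Master Ward Identity}\label{sec:proof}

We now prove Theorem~\ref{th:exist}. We shall apply Lemma~\ref{lm:Z} infinitely often, with increasing weights. A coefficient of $\nS$ with arguments $B_1,\dots,B_n$ no longer changes once the weight exceeds $\sum_j\deg B_j$. So the limit exists and is admissible.

\textbf{Step 1}: \emph{There is an admissible $S$-matrix whose defect vanishes on $\fc$.}

Assume first that no multiplet has exactly two components. Then $\fh$ is semisimple. We start with any $\gK$-covariant $T$-product, and suppose inductively that $d\Ga=0$ on $\fc$ in weights $<\ell$. By Proposition~\ref{pr:anomaly}, $d\Ga^\ell$ is a $\gK$-invariant cocycle on $\fc$.

Expand it in the variables $y$ and take $c$ constant. By \eqref{eq:WZ} and \eqref{eq:tau}, the terms of positive order give a one-cocycle of $\fh$ with values in the Lorentz invariant local series of weight $\ell$. This module is a direct product of finite-dimensional ones. By Whitehead's lemma, the first cohomology of a semisimple Lie algebra with values in a finite-dimensional module is zero. So our cocycle is the coboundary of a series $z^0$, which we may project onto its $K$-invariant part.

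Then $d\Ga^\ell-dz^0$ is reduced, and equals $dz^1$ on $\fc$ by Proposition~\ref{pr:H1}. We replace $\nS$ by $\nS_{-z^0-z^1}$. By Lemma~\ref{lm:Z}, now $d\Ga=0$ on $\fc$ in weights $\leq\ell$. In the limit, the defect vanishes on $\fc$ by Proposition~\ref{pr:anomaly}.

If there are multiplets with two components, we add a third free field to each of them and apply the above. Then we restrict $\nS$ to sources not containing the new fields. By Field Independence, the restriction does not contain them either. It is admissible for the original model, and its defect vanishes on the original algebra $\fc$.

\textbf{Step 2}: \emph{Extension to $\fg_0$.}

Suppose that $\nS$ is admissible, that its defect vanishes on $\fc$, and that $d\Ga=0$ on $\fg_0$ in weights $<\ell$. For $\ell=0$ such an $\nS$ is given by Step~1. By Proposition~\ref{pr:anomaly}, $d\Ga^\ell$ is a $\gK$-invariant cocycle on $\fg_0$. It vanishes on $\fc$, and on Killing fields in the sense of Lemma~\ref{lm:Noether}. Hence it is reduced, and $d\Ga^\ell=dz$ by Proposition~\ref{pr:H1}. We replace $\nS$ by $\nS_{-z}$. Then $d\Ga=0$ on $\fg_0$ in weights $\leq\ell$. Since $dz=0$ on $\fc$, the defect still vanishes on $\fc$ by Lemma~\ref{lm:equiv}.

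\textbf{Step 3}: \emph{The Initial Condition.}

If the hypothesis on the masses holds, we make one more change before going on to weight $\ell+1$. Let $\la^\ell(F)$ be the part of $\Ga^\ell(F,0)$ linear in $F$. Evaluating $d\Ga^\ell=0$ at $G=0$ gives $\la^\ell(\dl_\xi S_0)=0$. We take the corresponding $w$ from Proposition~\ref{pr:Wick} and replace $\nS$ by $\nS_{-w}$. Because $dw=0$, the results of Step~2 are preserved, and now $\la^\ell(F)=0$. Later changes, being of higher weight, do not affect this.

\textbf{Step 4}: \emph{Conclusion.}

In the limit we obtain an admissible $\nS$ with $d\Ga=0$ on $\fg_0$. By Proposition~\ref{pr:anomaly} and Lemma~\ref{lm:W}(c), $W(X;\cdot)=0$ for all $X\in\fg$. Let $T$ be generated by $F\mapsto\nS(F,0)$. It satisfies all axioms, except that $T_1(F)=F+\hat\la(F)$. If Step~3 has been carried out, then $\la(F)=0$ and $T_1=\id$.

At $\sg=0$, the equation $W=0$ says that the left-hand side of \eqref{eq:MWI} minus its right-hand side equals
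$$
-i\,\frac d{dt}\Big|_{t=0}\nS\bigl(F,\,t\,\del_\mu v^\mu\bigr).
$$
This depends on $X$ only through $\del_\mu v^\mu$, and vanishes if $\del_\mu v^\mu=0$. \qed

\section{Optimality}\label{sec:optimal}

In this section $T$ is as in Theorem~\ref{th:optimal}. We regard its $S-$matrix as independent of $\sg$. Lemma~\ref{lm:W} and Proposition~\ref{pr:anomaly} apply to it, with $\gK$ replaced by the Lorentz group of axiom (vii). We write $t_n:=\om_0\circ T_n$.

\subsection{Three different masses}

We prove part (a). Suppose that $\vf^1,\vf^2,\vf^3$ lie in one multiplet and have different masses. For $i\neq j$ in $\{1,2,3\}$, consider the transformation with nonzero components $X^i=\eta_iq\vf^j$ and $X^j=-\eta_jq\vf^i$, where $q\in\sD(\bM)$. It satisfies
$$
\dl_XS_0=\int\del_\mu q\;j^\mu_{ij}+(m_j^2-m_i^2)\int q\,\vf^i\vf^j,\qquad j^\mu_{ij}:=\vf^j\del^\mu\vf^i-\vf^i\del^\mu\vf^j .
$$
Put $t_{ij}:=t_2(\vf^i\vf^j,\vf^i\vf^j)$. Since $T_1=\id$, the vacuum expectation value of the MWI to first order in $F=(\vf^i\vf^j)(\ga)$ is
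\be\label{eq:bubble}
(m_j^2-m_i^2)\,t_{ij}=\del_\mu t_2(j^\mu_{ij},\vf^i\vf^j).
\ee
To second order, with $(i,j)=(1,2)$ and $F=(\vf^1\vf^3)(\ga_1)+(\vf^2\vf^3)(\ga_2)$, it says that
\be\label{eq:triangle}
(m_2^2-m_1^2)\,t_3(\vf^1\vf^2,\vf^1\vf^3,\vf^2\vf^3)-\del_\mu t_3(j_{12}^\mu,\vf^1\vf^3,\vf^2\vf^3)
\ee
is a linear combination of $\dl\ox t_{23}$ and $\dl\ox t_{13}$.

The Fourier transforms of the two-point distributions here are one-loop Feynman integrals, up to polynomials. The three-point distributions have scaling degree less than $8$. So they admit no finite renormalization, and are given by the convergent triangle integrals. At most one of the three masses is zero, hence all these functions are analytic near zero momentum.

At zero momentum the divergences drop out. Then \eqref{eq:bubble} gives $\hat t_{ij}(0)=0$. Consequently the Fourier transform of the first term of \eqref{eq:triangle} vanishes at zero. But after Wick rotation, its value there is a nonzero multiple of
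$$
\int_{\bR^4}\frac{d^4k}{(k^2+m_1^2)(k^2+m_2^2)(k^2+m_3^2)}>0 .
$$
This contradiction proves (a). \qed

\subsection{The trace anomaly}

\begin{lema}\label{lm:trace}
If $T$ satisfies the MWI for $X=v^\mu\del_\mu\vf$, then $\del_\mu v^\mu=0$.
\end{lema}

\begin{proof}
Let $F=\ip\vf\vf(\ga)$. For linear $X\in\fg_0$, let $a_2(X;\ga)$ be the part of $\rho_X\Ga(F)$ quadratic in $\ga$. It has weight $0$, so it is local by Proposition~\ref{pr:anomaly}. The dimension bound and Lorentz invariance leave only
$$
a_2(v^\mu\del_\mu\vf;\ga)=\kappa\int\del_\mu v^\mu\,\ga^2 .
$$
It suffices to show that $\kappa\neq0$.

Take $X=f\,(x^\mu\del_\mu\vf+\vf)$, with $f=1$ near the closure of a double cone containing $\supp\ga$. The MWI holds for $f\vf$, hence
\be\label{eq:kappa}
4\kappa\int\ga^2=a_2(X;\ga)=D\Ga_2(F)\,\dl_XF+D\Ga_3(F)\,\dl_XS_0 ,
\ee
where $\Ga_n$ is the term of order $n$. Here $\dl_XS_0=\int\del_\mu f\,d^\mu+\int f\ip\vf{M\vf}$, with $d^\mu$ the dilatation current. We replace $f$ and $\ga$ by $f(x/\eps)$ and $\eps^{-2}\ga(x/\eps)$. This does not change the left-hand side. On the right-hand side we let $\eps\to0$.

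The term with $\ip\vf{M\vf}$ tends to zero, because the corresponding $t_3$ has scaling degree $\leq6<8$. By Causality, the term with $d^\mu$ involves only the tree part of $T_2(F\ox F)$. After rescaling, it is the same expression for the masses $\eps m_i$. So it converges to its value in the massless theory. That value is zero by the proof of \eqref{eq:Noether}, because dilatations preserve the massless action and two-point function.

The first term on the right of \eqref{eq:kappa} is
$$
\tfrac i2\int dx\,dy\;\ga(x)\ga(y)\,\bigl((x^\mu\del_\mu+4)t_2\bigr)(x-y),\qquad t_2:=t_2(\ip\vf\vf,\ip\vf\vf).
$$
Up to a distribution of scaling degree $\leq2$, which does not contribute in the limit, $t_2$ is $2N$ times an extension $t^0$ of the square of the massless Feynman propagator. Every such extension of scaling degree $4$ has the form
$$
t^0=-\frac1{64\pi^4}\,\Box\,\frac{\log(-x^2+i0)}{x^2-i0}+\mathrm{const}\cdot\dl,\word{so that}(x^\mu\del_\mu+4)\,t^0=-\frac i{8\pi^2}\,\dl .
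$$
We conclude that $\kappa=N/(32\pi^2)$.
\end{proof}

\subsection{Transformations containing derivatives}

We prove part (b). Let $\fn$ be the set of all $X\in\fX$ for which $T$ satisfies the MWI. By Lemma~\ref{lm:W}(d), it is the stabilizer of $\om_0(\nS)$, hence a Lie algebra. By Lemma~\ref{lm:W}(b), it is stable under $X\mapsto X^\psi$. By assumption it contains all transformations without derivatives. If $f=1$ near $\supp X$, the bracket with $f\vf$ multiplies the part of $X$ of degree $k$ by $k-1$. So $\fn$ contains the homogeneous parts of its elements.

\textbf{Step 1}: \emph{Linear transformations of first order.} Linear transformations are matrix differential operators, and their bracket is the commutator. Let $\fw$ be the space of matrix valued vector fields $P^\mu$ with $P^\mu\del_\mu\vf\in\fn$. By Lemma~\ref{lm:trace}, its scalar elements are divergence free. We claim that all its elements are scalar.

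Suppose that $P\in\fw$ has a nonzero traceless part. The space $\fw$ is stable under commutators with matrix valued test functions. By Burnside's theorem, the operators $\mathrm{ad}\,B$ generate the full endomorphism algebra of $\mathfrak{sl}_N(\bR)$. Hence there is a vector field $w\neq0$ such that $fw^\mu B\in\fw$ for all $f\in\sD(\bM)$ and $B\in\mathfrak{sl}_N(\bR)$. Choose $B$ with $\tr B^2\neq0$. We have
$$
[Bw^\mu\del_\mu,\,fBw^\nu\del_\nu]=B^2\,(w^\mu\del_\mu f)\,w^\nu\del_\nu .
$$
Subtracting the traceless part, we find $(w^\mu\del_\mu f)\,w^\nu\in\fw$. So this vector field is divergence free for every $f$. The coefficient of $\del_\mu\del_\nu f$ in its divergence is $w^\mu w^\nu\neq0$, a contradiction.

\textbf{Step 2}: \emph{Linear transformations of higher order.} Suppose that $\fn$ contains a differential operator of order $\geq2$. Commutators with suitable scalar functions produce one of order exactly~$2$, with symmetric leading coefficient $P^{\mu\nu}\neq0$. One more commutator gives $P^{\mu\nu}\del_\nu f\in\fw$ for all $f$. By Step~1 this is divergence free for all $f$, which forces $P^{\mu\nu}=0$. So there is no such operator.

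\textbf{Step 3}: \emph{General transformations.} Let $X\in\fn$. For every $\psi$, the linear part of $X^\psi$ lies in $\fn$. By Steps 1 and 2, $X$ contains at most first derivatives of $\vf$, and
$$
\frac{\del X^i}{\del(\del_\mu\vf^j)}=\dl^i_j\,v^\mu(x,\vf,\del\vf),
$$
where the total divergence of $v^\mu$ vanishes identically. For each $j$, the expression $\del v^\mu/\del(\del_\nu\vf^j)$ is a second derivative of $X^j$, so it is symmetric in $\mu,\nu$. It is the coefficient of $\del_\mu\del_\nu\vf^j$ in the total divergence, and therefore vanishes. The coefficient of $\del_\mu\vf^j$ then gives $\del v^\mu/\del\vf^j=0$. Thus $v$ is an ordinary divergence free vector field, and $X-v^\mu\del_\mu\vf$ contains no derivatives. \qed

\section{Relation to the naive Ward Identity}\label{sec:naive}

We return to scalar QED. For $s\in\bR$, let $\mathrm{WI}_s$ be the identity \eqref{eq:U1} with its last term multiplied by $1-s$. The ``naive Ward Identity'' of \cite{DPR}, which goes back to \cite{DKS93}, is $\mathrm{WI}_1$. It requires the replacement of $\del^\mu\del^\nu\Dl^F$ by $\del^\mu\del^\nu\Dl^F+ig^{\mu\nu}\dl$. For arguments of higher degree in the derivative fields, the additional $\dl$-lines can form arbitrary trees. We sum these by a stationary point formula, as in a first order formalism.

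Let $L=\sum_l\ga_l(x)B_l$ with $B_l\in\sP^{(1)}$. We regard $L$ as a function of $p=\del\phi$ and $p^*=\del\phi^*$, suppressing the other variables, and define the formal power series
\be\label{eq:Zs}
Z_s(L):=L(p+sk,\,p^*+sk^*)-s\,k_\mu^*k^\mu .
\ee
Here $k,k^*$ is the unique formal solution of
$$
k^\mu=\frac{\del L}{\del p^*_\mu}(p+sk,p^*+sk^*),\qquad k^{*\mu}=\frac{\del L}{\del p_\mu}(p+sk,p^*+sk^*),
$$
so that the right-hand side of \eqref{eq:Zs} is stationary in $k,k^*$. Given a $T$-product, let $\wh T_s$ be generated by $L\mapsto\nS\bigl(\int Z_s(L)\bigr)$. If $L$ is at most linear in $(p,p^*)$, then $Z_s(L)=L+s\,\frac{\del L}{\del p_\mu}\frac{\del L}{\del p^{*\mu}}$. For such arguments $\wh T_s$ is the product called $\wh T_c$ in \cite[Sect.~6.1]{DPR}, with $c=s$.

\begin{thm}\label{th:naive}
The product $\wh T_s$ satisfies the axioms \textup{(i)--(viii)} on $\sP^{(1)}$. It satisfies $\mathrm{WI}_s$ for all $B_l\in\sP^{(1)}$ if and only if $T$ satisfies \eqref{eq:U1} for all $B_l\in\sP^{(1)}$. In particular, by Corollary~\ref{co:QED}, the naive Ward Identity can be fulfilled for all $B_l\in\sP^{(1)}$.
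\end{thm}

\begin{proof}
The map $Z_s$ acts pointwise in $x$ and is the identity to first order. It is real and covariant, and commutes with shifts of the fields. Its $n$th coefficient maps $B_1,\dots,B_n$ to a polynomial of dimension $\sum_l\dim B_l-4(n-1)$. So the axioms follow as in Lemma~\ref{lm:Z}.

For $\al\in\sD(\bM)$ put
$$
\mathcal W_s(L):=\al\,\theta L+(1-s)\,\del^\mu\al\;\theta_\mu L-i\,\del^\mu\al\;j_\mu .
$$
In generating form, $\mathrm{WI}_s$ reads $\wh T_s\bigl(e_\ox^{iL}\ox\mathcal W_s(L)\bigr)_0=0$. Write $B^\sharp:=B(p+sk,p^*+sk^*)$. By stationarity,
$$
DZ_s(L)\,B=B^\sharp,\qquad\theta_\mu Z_s(L)=(\theta_\mu L)^\sharp .
$$
Since $Z_s$ commutes with constant phase rotations, also $\theta Z_s(L)=(\theta L)^\sharp$. Finally,
$$
j_\mu^\sharp=j_\mu+is\,(\phi k_\mu^*-\phi^*k_\mu)=j_\mu+is\,(\theta_\mu L)^\sharp .
$$
Together these formulas give $DZ_s(L)\,\mathcal W_s(L)=\mathcal W_0\bigl(Z_s(L)\bigr)$. Hence $\mathrm{WI}_s$ for $\wh T_s$ at $L$ is the identity \eqref{eq:U1} for $T$ at $Z_s(L)$. As $Z_s$ is invertible as a formal power series, the two families of identities are equivalent.
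\end{proof}

\appendix

\section{Axioms for the time-ordered product}\label{app:axioms}

We keep the numbering of \cite[App.~A.1]{DPR}. A $T$-product is a sequence of maps $T_n\colon\sP^{\ox n}\to\sD'(\bM^n,\sF)$ which are (i) linear and (iii) symmetric, and obey (ii) the \textbf{Initial Condition} $T_1=\id$. The \textbf{Action Ward Identity} requires that $T_n$ commutes with derivatives. Then $T_n$ is defined on $\sF_\loc^{\ox n}$, and the remaining axioms can be stated for
$$
\nS(F)=T(e_\ox^{iF}):=1+\sum_{n\geq1}\frac{i^n}{n!}\,T_n(F^{\ox n}).
$$
Without the Action Ward Identity, as for $\wh T_s$ in Sect.~\ref{sec:naive}, the argument of $\nS$ is the density rather than its integral.
\begin{enumerate}
\item[(iv)] \textbf{Causality}: $\nS(F_1+F_2)=\nS(F_1)\star\nS(F_2)$ if $\supp F_1$ does not meet the causal past of $\supp F_2$.
\item[(v)] \textbf{Field Independence}: $\nS(F)^\psi=\nS(F^\psi)$.
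\item[(vi)] \textbf{$*$-Structure}: $\nS(F)$ is $\star$-unitary for real $F$.
\item[(vii)] \textbf{Poincar\'e Covariance}: $\nS$ commutes with the proper orthochronous Poincar\'e group. The Lorentz group may act on $V$ through a fixed homomorphism into $K$, as it does on $A^\mu$.
\item[(viii)] \textbf{Scaling Degree}: $\sd\,\om_0\bigl(T_n(B_1(x_1)\oxyox B_n(x_n))\bigr)\leq\sum_j\dim B_j$, in the relative coordinates.
\item[FE] \textbf{Field Equation}: with $\Dl^F:=\mathrm{diag}(\Dl^F_{m_i})$, so that $(\Box+M)\Dl^F=-i\dl$, and with $t\in\bR$,
$$
\nS\bigl(F+\vf(J)+t\bigr)=e^{it}\,\nS(\vf(J))\cdot\nS(F)^{i\Dl^FJ},\qquad\nS(\vf(J))=e^{i\vf(J)-\frac12\int\ip J{\Dl^FJ}} .
$$
\end{enumerate}
The Field Equation of \cite{DPR} is the term linear in $J$. Conversely, it yields the form given here by integration in $J$; the dependence on $t$ follows with the help of (v).

$T$-products exist by the Epstein--Glaser construction \cite{EG73}, in the version of \cite{DF04} and \cite[Chap.~3]{D19}. Given $\gK$-covariant $T_k$ for $k<n$, the axioms are $\gK$-invariant affine conditions on $T_n$. So one obtains a $\gK$-covariant $T$-product by averaging over parity and projecting the internal indices onto their $K$-invariant part in each inductive step.

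\end{document}
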